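\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{invariant}{Invariant}

\newenvironment{Theorem}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{theorem}}{\end{theorem}\end{mdframed}}
\newenvironment{tbox}{\begin{mdframed}[linewidth=0.8pt,skipabove=8pt,skipbelow=8pt]}{\end{mdframed}}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\mis}{\mathcal{M}}
\newcommand{\Search}{\textnormal{\textsf{Search}}}
\newcommand{\NewRound}{\textnormal{\textsf{NewRound}}}
\newcommand{\Update}{\textnormal{\textsf{Update}}}
\newcommand{\Narrow}{\textnormal{\textsf{Narrow}}}
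\newcommand{\one}{\mathbf{1}}

\title{Fully Dynamic Maximal Independent Set\\ with Faster Adaptive and Deterministic Update Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can a maximal independent set (MIS) be maintained in an $m$-edge graph when each update may depend on the earlier outputs? The best known amortized update times are $\Ot(m^{5/8})$ with randomization (Chen, Fan, and Zhang, 2026) and $O(m^{2/3})$ without it (Gupta and Khan, 2018). We improve both bounds.

\smallskip

We give a Las Vegas algorithm with amortized update time $\Ot(m^{3/5})$. With high probability, its random string is good for \emph{all} update sequences at once. The bound therefore holds even if the adversary knows every random bit in advance.

\smallskip

We also give a \emph{deterministic} algorithm with amortized update time $\Ot(m^{35/53})=\Ot(m^{2/3-1/159})$. A gap remains to the conditional lower bound of $m^{1/2-o(1)}$ for combinatorial algorithms.
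\end{abstract}

\section{Introduction}\label{sec:intro}

A dynamic graph algorithm keeps a solution to a graph problem up to date while edges are inserted and deleted. For the \emph{maximal independent set (MIS)} problem, the study of such algorithms began in the distributed setting with Censor-Hillel, Haramaty, and Karnin~\cite{CHK16}. Assadi, Onak, Schieber, and Solomon~\cite{AOSS18} then gave the first sequential algorithm that is sublinear in the number $m$ of edges. It is deterministic and has amortized update time $O(m^{3/4})$. Soon afterwards, Gupta and Khan~\cite{GK21} lowered this to $O(m^{2/3})$, and Du and Zhang~\cite{DZ18} independently obtained $O(m^{2/3}\sqrt{\log m})$. The exponent $2/3$ has remained the best one known for deterministic algorithms (see~\cite{GKS26,CFZ26}).

The power of randomization depends on the adversary. Against an \emph{oblivious} adversary, who fixes the updates in advance, a line of work~\cite{DZ18,AOSS19} ended in polylogarithmic update time~\cite{BDHSS19,CZ19}. An \emph{adaptive} adversary chooses each update after seeing the current MIS. Against such an adversary, Bernstein, Bhattacharya, Fischer, Kiss, and Saranurak~\cite{BBFKS26} showed that combinatorial algorithms need $m^{1/2-o(1)}$ amortized time, assuming the combinatorial Boolean matrix multiplication hypothesis. Chen, Fan, and Zhang~\cite{CFZ26} recently gave the first algorithm with exponent below $2/3$ in this model. It is randomized and has amortized update time $\Ot(m^{5/8})$.\footnote{The notation $\Ot(\cdot)$ hides factors polynomial in $\log n$, where $n$ is the number of vertices.}

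In this paper, we lower both the adaptive and the deterministic exponent.

\subsection{Problem Statement and Our Results}\label{sec:results}

A set of vertices is an MIS if no two of its members are adjacent and every other vertex has a neighbor in it. The input is a graph on $n$ fixed vertices that has no edges at first and then changes by one edge at a time. After each change, the algorithm must hold an MIS $\mis$ explicitly. In the theorems below, $m$ is the current number of edges.

\begin{Theorem}\label{thm:rand}
There is a randomized fully dynamic algorithm that always maintains an MIS and reads a random string of length $\mathrm{poly}(n)$. With probability at least $1-n^{-30}$ over this string, its amortized update time is $\Ot(m^{3/5})$ on every update sequence simultaneously.
\end{Theorem}

\begin{Theorem}\label{thm:det}
There is a deterministic fully dynamic algorithm that maintains an MIS in $\Ot(m^{35/53})$ amortized update time.
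\end{Theorem}

\paragraph{The Adversary.} The adversary of~\cite{CFZ26} sees the reported sets but not the random bits. In Theorem~\ref{thm:rand}, the adversary may read the whole random string before the first update, and the update sequence may have any length. Fixing one good string for each $n$ gives a \emph{non-uniform deterministic} algorithm with amortized update time $\Ot(m^{3/5})$. We do not know how to construct such a string efficiently. Theorem~\ref{thm:det} uses neither randomness nor advice, and its gain over $2/3$ is much smaller: $35/53\approx 0.6604$.

\paragraph{What Remains Open.} The natural goal is update time $m^{1/2+o(1)}$, which would match~\cite{BBFKS26}. We neither reach it nor rule it out. The exponent $3/5$ is the best that the bound for our framework (Lemma~\ref{lem:framework}) can give under any choice of parameters. Also, unlike the algorithm of~\cite{AOSS18}, ours may change polynomially many vertices of $\mis$ per update on average, and we make no claim about the distributed setting.

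\subsection{Overview of Our Techniques}\label{sec:techniques}

\paragraph{Starting Point.} Call a vertex \emph{high} if its degree exceeds $D$, and \emph{low} otherwise. There are $O(h)$ high vertices, where $h=m/D$. A low vertex can afford to notify all its neighbors when it joins or leaves $\mis$, but a high vertex cannot. Gupta and Khan~\cite{GK21} give low vertices priority and recompute the high part of $\mis$ after every update. This costs $O(D+h^2)$.

Chen, Fan, and Zhang~\cite{CFZ26} avoid the recomputation by keeping a set of \emph{candidates}, which are low vertices that rely on high vertices for domination. Each candidate knows a random sample of its high neighbors in $\mis$. When the sample is empty, the candidate joins $\mis$ and evicts these neighbors, of which there should be few. We use this idea too. They identify two obstacles to it: candidates accumulate, and the output leaks information about the samples.

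\paragraph{Controlling the Candidates.} We work in rounds of at most $p$ updates and split the low part of $\mis$ into two layers. The \emph{base} gains vertices only between rounds. The \emph{interim} layer is temporary and may be discarded. Our candidates are the low vertices that the base does not dominate. If there are more than $4\sqrt{mp}$ of them, then they contain an independent set of size $p$. We add this set to the base and start a new round. Each update causes only $O(1)$ losses from the base, so there is one new round per $\Omega(p)$ updates on average. Paying for removals with a large independent set of low vertices goes back to~\cite{AOSS18}. The resulting cost per update is $\Ot(D+\sqrt{mp}+h^2/p)$, plus the cost of choosing which candidates join $\mis$ and of the evictions that they cause.

\paragraph{$\Ot(m^{3/5})$-Amortized Update Time.} Each high vertex notifies a random $1/p$ fraction of the candidates. We do not try to track what the adversary learns about these choices. Instead, we observe that an entire execution is described by $O(\log n)$ bits per update, while every eviction requires a separate random choice to have missed. A union bound over all descriptions, in the spirit of Adleman~\cite{Adleman78}, leaves $O(p\log n)$ evictions per update.

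\paragraph{Deterministic Algorithm.} Here we sample the adjacency matrix deterministically so that the error vectors of different rows, or of different columns, are nearly orthogonal. Such a sample can misjudge only a limited number of candidates, whatever the current MIS is. We use rows for candidates of small degree, because few of these are present at one time. We use columns for candidates of large degree, because few of these exist in the whole graph. A sequence of denser and denser samples then singles out a candidate that causes few evictions.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:framework} develops the framework shared by both algorithms. Theorem~\ref{thm:rand} is proved in Section~\ref{sec:rand}, and Theorem~\ref{thm:det} in Section~\ref{sec:det}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} The vertex set is $V=[n]$ with $n\ge 2$, and $N(v)$ is the current neighborhood of $v$. Let $m_t$ be the number of edges after update $t$. Amortized update time $\Ot(m^\alpha)$ means that, for every $K$, the first $K$ updates take $\Ot(\sum_{t\le K}(m_t+1)^\alpha)$ time, after an $O(n)$-time initialization. We use the word RAM and keep sets and adjacency lists in balanced search trees, so an adjacency test takes $\Ot(1)$ time. All ties and scanning orders are determined by vertex labels.

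\paragraph{Greedy Independent Sets.} Repeatedly picking a vertex and discarding its neighbors gives the following.

\begin{fact}\label{fact:greedy}
Among any $k(d+1)$ vertices of degree at most $d$, the greedy algorithm finds an independent set of size at least $k$.
\end{fact}

\paragraph{Stages.} An \emph{$m$-stage} consists of an initial graph followed by at most $m$ updates, during which the graph never has more than $m$ edges. As in~\cite{AOSS18}, it suffices to handle one stage.

\begin{lemma}\label{lem:stages}
Fix an integer $a\geq 1$ and a constant $\alpha>0$. Suppose that whenever $m=p^a$ for a power of two $p\ge2$, an MIS can be maintained over every $m$-stage in total time $\Ot(m^{1+\alpha})$, including the setup of the stage. Then an MIS can be maintained in $\Ot(m^\alpha)$ amortized update time.
\end{lemma}
\begin{proof}
When the graph has $k$ edges, run a stage of $\lfloor k/2\rfloor+1$ updates, using the smallest admissible $m\ge 2k+1$. Then $m=\Theta(k+1)$, and $m_t+1=\Omega(k+1)$ throughout the stage. So a completed stage pays for itself. The value of $k+1$ at most doubles from one stage to the next, so an unfinished stage can be charged to its predecessor. The first stage costs $\Ot(1)$.
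\end{proof}

From now on, $m$ is the fixed parameter of the stage. Note that $m=O(n^2)$.

\section{A Three-Layer Framework}\label{sec:framework}

Fix an $m$-stage and positive integers $p\le h\le D$ with $Dh=m$. The framework leaves one procedure, $\Search$, unspecified. This procedure selects low vertices to join $\mis$, and their high neighbors are then \emph{evicted} from $\mis$. Let $X$ be the total number of evictions in the stage.

\begin{lemma}\label{lem:framework}
With any valid implementation of $\Search$, the framework maintains an MIS throughout the stage. Excluding the time spent on $\Search$, it runs in total time
\[
\Ot\Big(m\cdot\big(D+\sqrt{mp}+h^2/p\big)+hX\Big).
\]
\end{lemma}

We describe the data structure, then the update algorithm, and then prove the lemma.

\subsection{The Data Structure}

The stage is divided into \emph{rounds} of at most $p$ updates each. A vertex is \emph{high} in a round if its degree exceeds $D$ when the round starts, and \emph{low} otherwise. The set $H$ of high vertices has size at most $2h$. A low vertex has degree at most $D+p\le 2D$ throughout the round. We store $H$, the set of vertices whose current degree exceeds $D$, and the following.

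\begin{tbox}
\begin{itemize}[itemsep=0pt,leftmargin=*]
\item The \emph{base} $B$, a set of low vertices.
\item The set $C$ of \emph{candidates}: all low vertices that are not in $B$ and have no neighbor in $B$.
\item The \emph{interim set} $I\subseteq C$, of size at most $p$.
\item A set $R\subseteq H$. The output is $\mis=B\cup I\cup R$.
\item For every vertex, its number of neighbors in $B$ and its number of neighbors in $I$. For every high vertex, also its number of neighbors in $R$.
\end{itemize}
\end{tbox}

Adding a vertex to $B$ or $I$, or removing one, takes $\Ot(D)$ time: we scan its neighbors and update the counters and $C$. Adding a vertex to $R$, or removing one, takes $\Ot(h)$ time: we test it against each vertex of $H$. To \emph{fill $R$} means to scan $H$ and add to $R$ each vertex outside $R$ that has no neighbor in $\mis$ when it is reached.

We call $C$ \emph{crowded} if, for some integer $d\geq 0$, it contains at least $p(d+1)$ vertices of degree at most $d$. Sorting $C$ by degree tests this in $\Ot(|C|)$ time.

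\begin{claim}\label{clm:crowded}
If $C$ is crowded, the greedy algorithm finds an independent set $J\subseteq C$ with $|J|\ge p$ in time $\Ot(|C|+|J|D)$. If $C$ is not crowded, then $|C|\le 4\sqrt{mp}$.
\end{claim}
\begin{proof}
The first part is Fact~\ref{fact:greedy}. For the second, let $d+1=\lceil\sqrt{m/p}\,\rceil$. Fewer than $p(d+1)\le 2\sqrt{mp}$ candidates have degree at most $d$. At most $2m/(d+1)\le 2\sqrt{mp}$ vertices have larger degree.
\end{proof}

\subsection{The Update Algorithm}

We maintain the following invariant.

\begin{invariant}\label{inv:main}
After each update, $\mis$ is an MIS and $C$ is not crowded.
\end{invariant}

A new round is started by the next procedure. Its argument is an independent set $J\subseteq C$.

\begin{tbox}
\textbf{Algorithm $\NewRound(J)$.}
\begin{enumerate}[itemsep=0pt]
\item Empty $I$ and $R$, and add $J$ to $B$.
\item\label{step:newH} Let $H$ be the set of vertices of degree more than $D$. Remove from $B$ every vertex of $H$, and update $C$.
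\item While $C\neq\emptyset$, move a vertex from $C$ to $B$ and update $C$.
\item Fill $R$.
\end{enumerate}
\end{tbox}

At the start of the stage, we let $B$ be the set of isolated vertices, set $H=I=R=\emptyset$, compute $C$ and the counters, and call $\NewRound(\emptyset)$. The work before this call takes $\Ot(m)$ time. Indeed, at most $2m$ vertices are not isolated, and the isolated ones are already in $B$, apart from $O(m)$ members of the previous $I\cup R$.

A candidate is \emph{open} if it is not in $I$ and has no neighbor in $I$. The procedure $\Search$ receives the set $U$ of open candidates and returns either a vertex of $U$ or $\bot$. It is \emph{valid} if it returns $\bot$ only when every vertex of $U$ has a neighbor in $R$. It may return a vertex that does have neighbors in $R$.

\begin{tbox}
\textbf{Algorithm $\Update(u,v)$.} The algorithm stops as soon as a call to $\NewRound$ finishes.
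\begin{enumerate}[itemsep=0pt]
\item Insert or delete the edge $(u,v)$, and update the counters and $C$.
\item\label{step:conflict} If the edge was inserted and $u,v\in\mis$, remove one endpoint from $\mis$. Choose an endpoint in $R$ if there is one, and otherwise an endpoint in $I$ if there is one.
\item\label{step:crowded} If $C$ is crowded, call $\NewRound(J)$ with the set $J$ of Claim~\ref{clm:crowded}.
\item\label{step:loop} Repeat:
\begin{enumerate}[itemsep=0pt]
\item Fill $R$, compute $U$, and let $x=\Search(U)$. If $x=\bot$, leave the loop.
\item \emph{Evict} every vertex of $N(x)\cap R$ from $R$, and \emph{promote} $x$ by adding it to $I$.
\item If $|I|=p$, call $\NewRound(I)$.
\end{enumerate}
\item If this is the $p$-th update of the round, call $\NewRound(\emptyset)$.
\end{enumerate}
\end{tbox}

\subsection{The Analysis}

\begin{claim}\label{clm:correct}
Invariant~\ref{inv:main} holds.
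\end{claim}
\begin{proof}
After $\NewRound$, the base is an MIS of the graph induced by the low vertices, $C$ is empty, and $R$ extends $B$ to an MIS of the whole graph.

Now consider an update that does not call $\NewRound$. Step~\ref{step:conflict} restores independence and the inclusion $I\subseteq C$. A promoted vertex has no neighbor in $B\cup I$, and its neighbors in $R$ are evicted. So $\mis$ stays independent. The loop does not change $C$, which is therefore not crowded at the end. When the loop ends, $R$ has just been filled, so every high vertex is in $\mis$ or has a neighbor in it. The same holds for low vertices other than the open candidates by definition, and for the open candidates because $\Search$ is valid.
\end{proof}

\begin{claim}\label{clm:counts}
A round has at most $2p$ promotions. A stage has at most $7m/p$ rounds, at most $15m$ calls to $\Search$, $O(m)$ changes to $B$ and $I$, and $O(X+mh/p)$ changes to $R$.
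\end{claim}
\begin{proof}
Within a round, each update removes at most one vertex from $I$, and $|I|\le p$. This bounds the promotions.

Each update removes at most one vertex from $B$ in Step~\ref{step:conflict} of $\Update$. A vertex removed in Step~\ref{step:newH} of $\NewRound$ was low in the round that just ended, so it is an endpoint of an edge inserted in that round. Hence there are at most $3m$ removals from $B$. Initially $|V\setminus B|\le 2m$, so there are at most $5m$ additions to $B$.

Every round except the last either has $p$ updates or ends by adding at least $p$ vertices to $B$. So there are at most $m/p+5m/p+1\le 7m/p$ rounds and at most $14m$ promotions. Each call to $\Search$ either leads to a promotion or is the last call of its update.

Finally, the removals from $R$ are the $X$ evictions, at most one more per update, and at most $2h$ more per round. The additions to $R$ exceed the removals by at most $2h$.
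\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:framework}]
Correctness is Claim~\ref{clm:correct}. By Claim~\ref{clm:counts}, the changes to $B$ and $I$ cost $\Ot(mD)$ in total, and the changes to $R$ cost $\Ot(hX+mh^2/p)$. The first two steps of $\Update$ add $O(D)$ vertices to $C$. So $|C|=O(D+\sqrt{mp})$ in Step~\ref{step:crowded}, and $|C|\le4\sqrt{mp}$ in Step~\ref{step:loop}. The term $|J|D$ of Claim~\ref{clm:crowded} is charged to the additions to $B$. All remaining work takes $\Ot(D+\sqrt{mp})$ time per update, per iteration of the loop, and per round.
\end{proof}

\section{An $\Ot(m^{3/5})$-Update-Time Dynamic Algorithm}\label{sec:rand}

In this section, $p\ge2$ is a power of two and
\[
m=p^5,\qquad D=p^3,\qquad h=p^2.
\]

\begin{lemma}\label{lem:rand}
There is a valid implementation of $\Search$ that reads a string of $\Ot(m^{8/5})$ random bits and has the following property. With probability at least $1-n^{-m}$ over the string, the algorithm handles every $m$-stage in $\Ot(m^{8/5})$ time.
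\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Use one string for each value of $p$, and reuse it in all stages with that value. The strings have total length $\mathrm{poly}(n)$, and each bit is drawn when it is first needed. Some string fails with probability at most $\sum_{p=2,4,8,\ldots}n^{-p^5}\le n^{-30}$. If none fails, Lemma~\ref{lem:stages} applies to every update sequence. The output is an MIS regardless of the strings, by Lemma~\ref{lem:framework}.
\end{proof}

\subsection{The Data Structure}

Each round has its own supply of \emph{tickets}, which are the pairs $(g,a)\in[7p^2]\times[p]$. They are handed out in lexicographic order. At the start of a round, we number the high vertices by distinct elements of $[2p^2]$, in order of their labels. The random string consists of independent uniform values
\[
\xi(r,b,g)\in[p],\qquad r\in[7m/p],\quad b\in[2p^2],\quad g\in[7p^2].
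\]
In round $r$, the high vertex with number $b$ \emph{watches} the ticket $(g,\xi(r,b,g))$ for every $g$. Thus it watches one ticket out of each block of $p$. For every vertex $x$ that holds a ticket, we maintain
\[
w(x)=\big|\{t\in N(x)\cap R:\ t\text{ watches the ticket of }x\}\big|.
\]

\begin{tbox}
\textbf{Algorithm $\Search(U)$.}
\begin{enumerate}[itemsep=0pt]
\item Give the next unused ticket to each $x\in U$ that holds none, and compute $w(x)$.
\item If $w(x)>0$ for all $x\in U$, return $\bot$.
\item Otherwise, take the first $x\in U$ with $w(x)=0$, destroy its ticket, and return $x$.
\end{enumerate}
\end{tbox}

The procedure is valid because $w(x)>0$ implies that $x$ has a neighbor in $R$.

\begin{claim}\label{clm:tickets}
The tickets never run out, and the total time spent on $\Search$ and its data structure is $\Ot(mp^3+p^2X)$.
\end{claim}
\begin{proof}
At each call, $|C|\le 4\sqrt{mp}=4p^3$. The base gains no vertex during a round. So a vertex leaves $C$ only when an edge from it to $B$ is inserted, which happens at most $p$ times. Hence at most $4p^3+p$ distinct vertices receive tickets in the round. At most $2p$ tickets are destroyed, so at most $4p^3+3p\le7p^3$ are handed out.

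At the start of a round, we list the watchers of every ticket. These lists have total length $O(p^4)$. Each ticket is handed out once, so computing the initial values of $w$ takes $\Ot(p^4)$ time per round. When a vertex enters or leaves $R$, we visit the $7p^2$ tickets that it watches and test adjacency with their holders. An edge update affects at most one value of $w$. The remaining work is $\Ot(p^3)$ per call. Claim~\ref{clm:counts} now gives the bound.
\end{proof}

\subsection{Bounding the Evictions}

\begin{lemma}\label{lem:evictions}
With probability at least $1-n^{-m}$ over $\xi$, every $m$-stage has $X<35\,mp\ln n$.
\end{lemma}
\begin{proof}
The \emph{transcript} of an execution consists of the initial graph, the sequence of updated vertex pairs, and the sequence of values returned by $\Search$. There are at most $n^{2m}$ choices for each of the first two parts. By Claim~\ref{clm:counts}, there are at most $(n+1)^{15m}\le n^{30m}$ choices for the third, after padding it with $\bot$. So there are at most $n^{34m}$ transcripts.

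The string $\xi$ affects the framework only through the values returned by $\Search$. A transcript therefore determines the rounds, the sets $H,B,C,I,R$ at all times, the numbering of the high vertices, and the ticket held by each vertex. In particular, it determines all the evictions.

Fix a transcript with $X$ evictions. Suppose that in round $r$, the vertex returned with ticket $(g,a)$ evicts the high vertex with number $b$. The returned vertex had $w=0$, so any $\xi$ that produces this transcript satisfies
\[
\xi(r,b,g)\neq a.
\]
A ticket is destroyed when its holder is returned, so different evictions give different quadruples $(r,b,g,a)$. If $k$ of these conditions concern the same variable $\xi(r,b,g)$, they all hold with probability $1-k/p\le e^{-k/p}$. The variables are independent. Hence all $X$ conditions hold with probability at most $e^{-X/p}$.

For $X\ge35\,mp\ln n$, this probability is at most $n^{-35m}$. A union bound over the transcripts finishes the proof.
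\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rand}]
We have $D=\sqrt{mp}=h^2/p=p^3$. By Lemma~\ref{lem:framework} and Claim~\ref{clm:tickets}, a stage takes $\Ot(mp^3+p^2X)$ time. On the event of Lemma~\ref{lem:evictions}, this is $\Ot(mp^3)=\Ot(m^{8/5})$.
\end{proof}

\section{A Deterministic $\Ot(m^{35/53})$-Update-Time Dynamic Algorithm}\label{sec:det}

In this section, $p\ge2$ is a power of two and
\[
m=p^{53},\qquad D=p^{35},\qquad h=p^{18},\qquad \theta=p^{17},\qquad \delta=p^{23}.
\]
We write $z(x)=|N(x)\cap R|$ for the number of evictions that promoting $x$ would cause.

\begin{lemma}\label{lem:det}
There is a valid deterministic implementation of $\Search$ that takes $\Ot(mD)$ time per stage and returns only vertices $x$ with $z(x)=\Ot(\theta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:det} and Claim~\ref{clm:counts}, $X=\Ot(m\theta)$. We have $h\theta=h^2/p=D$ and $\sqrt{mp}=p^{27}\le D$. So by Lemma~\ref{lem:framework}, a stage takes $\Ot(mD)=\Ot(m^{1+35/53})$ time. Now apply Lemma~\ref{lem:stages}.
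\end{proof}

\subsection{Deterministic Sampling}

All dimensions in this subsection are at most $\mathrm{poly}(n)$. The next fact is a form of Raghavan's derandomized rounding~\cite{Raghavan88}. We include its short proof.

\begin{fact}\label{fact:sample}
Given $k$ subsets of $[c]$ and an integer $1\le q\le c$, one can deterministically find in $\Ot(kc)$ time a set $Q\subseteq[c]$ such that every given subset $Z$ satisfies
\[
\big|\,q|Q\cap Z|-|Z|\,\big|=O\big((q+\sqrt{q|Z|})\log n\big).
\]
\end{fact}
\begin{proof}
Suppose that each element joins $Q$ independently with probability $1/q$. Let $Y_Z=|Q\cap Z|-|Z|/q$ and $\alpha_Z=1/(1+\sqrt{|Z|/q})$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\mathbb{E}\,e^{\pm\alpha_ZY_Z}\le e^{\alpha_Z^2|Z|/q}\le e$. So $\Psi=\sum_Z(e^{\alpha_ZY_Z}+e^{-\alpha_ZY_Z})$ has expectation at most $2ek$.

Decide the elements one at a time, minimizing the conditional expectation of $\Psi$. The conditional expectation of each term is a product over the elements, so a decision takes $O(k)$ arithmetic operations. With $O(\log n)$-bit floating-point numbers, rounding errors increase the conditional expectation by a factor of at most $1+1/c$ per decision. In the end $\Psi\le2e^2k$, which gives $|Y_Z|=O(\log n)/\alpha_Z$ for all $Z$.
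\end{proof}

We write $A_x$ for row $x$ of a matrix $A$, and we identify a $0/1$ row with its set of ones. The norm of a matrix is its spectral norm.

\begin{lemma}\label{lem:coherence}
There is an integer $\lambda=O(\log^2 n)$, $\lambda\ge1$, for which the following holds. Let $A$ be an $r\times c$ matrix with $0/1$ entries, initially zero, and let $q\le\sqrt c$ be a positive integer. In $\Ot(rc)$ time per replacement of a row of $A$, one can deterministically maintain a $0/1$ matrix $S$ with $S_x\subseteq A_x$ for all $x$, such that any $f$ rows of $W=qS-A$ form a matrix of squared norm at most
\[
\lambda q\,(c+f\sqrt c).
\]
\end{lemma}
\begin{proof}
When row $x$ is replaced, apply Fact~\ref{fact:sample} to $A_x$ and to the sets $A_x\cap A_y$ and $A_x\cap S_y$ for all $y\ne x$. Set $S_x=A_x\cap Q$. The guarantee for $A_x$ gives $|S_x|=O((c/q)\log n)$, and hence
\[
\|W_x\|^2\le q^2|S_x|+c=O(qc\log n).
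\]
For $y\neq x$, we have
\[
\langle W_x,W_y\rangle=q\sum_{t\in S_y}W_{xt}-\sum_{t\in A_y}W_{xt}.
\]
The two sums equal $q|Q\cap Z|-|Z|$ for $Z=A_x\cap S_y$ and for $Z=A_x\cap A_y$, respectively. Since $|S_y|=O((c/q)\log n)$ and $q\le\sqrt c$, the first sum is $O(\sqrt c\log^{3/2}n)$ in absolute value. The second is $O(q\sqrt c\log n)$ in absolute value. So $|\langle W_x,W_y\rangle|\le\lambda q\sqrt c$, and this remains true until one of the two rows is replaced again.

The Gram matrix of any $f$ rows thus has diagonal entries at most $\lambda qc$ and off-diagonal entries at most $\lambda q\sqrt c$ in absolute value. Its largest eigenvalue is at most its largest absolute row sum.
\end{proof}

\subsection{The Data Structure}

Let $d^*(v)$ be the degree of $v$ at the start of the stage plus the number of edges inserted at $v$ so far in the stage. This value never decreases, it is at least the degree of $v$, and $\sum_v d^*(v)\le4m$.

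We keep two adjacency matrices with $4h$ columns each. A vertex is assigned a column in both once $d^*>D$, so every vertex of $R$ has a column. The \emph{first} matrix has $4p^{36}$ rows, and a vertex is assigned one of them once $d^*>\theta$. The \emph{second} matrix has $4p^{30}$ rows, and a vertex is assigned one of them once $d^*>\delta$. An entry is $1$ if its row and column are assigned to adjacent vertices, and $0$ otherwise.

Both matrices start at zero. Each initial or inserted edge turns at most two entries of a matrix on, and later off. So there are $O(m)$ entry changes in the stage. For each of the two matrices $A$, we keep a delayed copy $\widetilde A$ and several samples of that copy.

\begin{tbox}
\begin{itemize}[itemsep=2pt,leftmargin=*]
\item \textbf{First matrix.} A \emph{row} of $A$ is copied to $\widetilde A$ whenever it has accumulated $p^{10}$ changes. Split the rows into $4p^{15}$ groups of $p^{21}$ rows, and apply Lemma~\ref{lem:coherence} to each group of $\widetilde A$. Let $q_{\max}$ be the largest power of two that is at most $\max\{1,\,p^7/(16\lambda)\}$.
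\item \textbf{Second matrix.} A \emph{column} of $A$ is copied to $\widetilde A$ whenever it has accumulated $p^{16}$ changes. Apply Lemma~\ref{lem:coherence} to the transpose of $\widetilde A$. Let $q_{\max}=p^{10}$.
\end{itemize}
In both cases, we use the lemma for each $q\in\{2,4,\ldots,q_{\max}\}$. This gives a sample $S^{q}$ of $\widetilde A$. For each row $x$ of $A$, we store the list $S^q_x$ of its sampled columns and the length of this list.
\end{tbox}

The amortized cost of an entry change is $\Ot(p^{21}h/p^{10})=\Ot(p^{29})$ for the first matrix and $\Ot(p^{30}h/p^{16})=\Ot(p^{32})$ for the second. Allocating the matrices takes $\Ot(p^{54})$ time. So the data structure costs $\Ot(mD)$ per stage.

Fix one of the matrices. For a vertex $x$ that has a row in it, we estimate $z(x)$ by
\[
z_q(x)=\begin{cases} q\cdot|S^q_x\cap N(x)\cap R| & \text{if } |S^q_x|\le 5h/q,\\ 0&\text{otherwise.}\end{cases}
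\]
This takes $\Ot(h/q)$ time to compute, and $z(x)=0$ implies $z_q(x)=0$. We call $x$ \emph{$q$-accurate} if $|z_q(x)-z(x)|\le3\theta$. Let $\beta=260\lambda\theta$.

\begin{lemma}\label{lem:accurate}
At any time, for either matrix and each $q\in\{2,4,\ldots,q_{\max}\}$, at most $q\beta$ of the vertices that have a row are not $q$-accurate.
\end{lemma}
\begin{proof}
Let $W=qS^q-\widetilde A$. We first show that, for every set $Y$ of columns,
\begin{equation}\label{eq:bad}
\big|\{x:\ |\langle W_x,\one_Y\rangle|>\theta\}\big|\le128\lambda q\theta.
\end{equation}

For the first matrix, let $c=4h$, and suppose that $f$ rows of one group are counted in~\eqref{eq:bad}. Lemma~\ref{lem:coherence} and $\|\one_Y\|^2\le c$ give
\[
f\theta^2\le\lambda q\,(c+f\sqrt c)\cdot c.
\]
Since $q\le p^7/(16\lambda)$, we have $\lambda qc^{3/2}\le\theta^2/2$. Therefore $f\le2\lambda qc^2/\theta^2=32\lambda qp^2$. Summing over the $4p^{15}$ groups gives~\eqref{eq:bad}.

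For the second matrix, we apply Lemma~\ref{lem:coherence} to all $4h$ rows of the transpose and get
\[
\|W\|^2\le\lambda q\,(4p^{30}+4p^{18}\cdot2p^{15})\le12\lambda qp^{33}.
\]
So the left side of~\eqref{eq:bad} is at most $\|W\|^2\cdot4h/\theta^2\le48\lambda q\theta$.

Next, call a row \emph{stale} if it differs between $A$ and $\widetilde A$ in more than $\theta/q$ entries. The first matrix has no stale rows, because $p^{10}\le\theta/q$. The second matrix differs from its copy in at most $4h\cdot p^{16}=4\theta^2$ entries, so it has at most $4q\theta$ stale rows.

Exclude the stale rows, the rows counted in~\eqref{eq:bad} for $Y=R$, and the rows counted there when $Y$ is the set of all columns. This excludes at most $q\beta$ rows. Consider a remaining vertex $x$. The last exclusion gives $q|S^q_x|\le4h+\theta\le5h$, so $z_q(x)$ is given by the first case of its definition. In the sequence
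\[
z_q(x),\qquad q\,|S^q_x\cap R|,\qquad |\widetilde A_x\cap R|,\qquad z(x),
\]
consecutive terms differ by at most $\theta$. For the first and last pairs, this is because $x$ is not stale. For the middle pair, it is because $|\langle W_x,\one_R\rangle|\le\theta$. So $x$ is $q$-accurate.
\end{proof}

\subsection{The Search Algorithm}

The next procedure takes a set $U'$ of vertices that all have rows in the same matrix. It uses the estimates and the value $q_{\max}$ of that matrix.

\begin{tbox}
\textbf{Algorithm $\Narrow(U')$.}
\begin{enumerate}[itemsep=0pt]
\item For $q=q_{\max},\,q_{\max}/2,\,\ldots,\,2$: compute $z_q$ on $U'$, and keep only the $2q\beta$ vertices of $U'$ with the smallest values (all of them, if there are fewer).
\item Compute $z(x)$ exactly for each remaining $x$, by testing it against every vertex of $R$.
\item Return a remaining vertex with $z(x)\le6\theta\log_2 q_{\max}$, or $\bot$ if there is none.
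\end{enumerate}
\end{tbox}

\begin{claim}\label{clm:narrow}
$\Narrow(U')$ takes $\Ot(|U'|\,h/q_{\max}+D)$ time. If some $x\in U'$ has $z(x)=0$, it does not return $\bot$.
\end{claim}
\begin{proof}
View the exact computation as a last iteration with $q=1$. The first iteration costs $\Ot(|U'|h/q_{\max})$. Each later one handles at most $4q\beta$ vertices at cost $\Ot(h/q)$ each, which is $\Ot(\beta h)=\Ot(D)$ in total.

For the second statement, we show by induction that after $j$ iterations, if the next one uses the value $q$, then $U'$ contains either
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a vertex with $z=0$, or
\item at least $2q\beta$ vertices with $z\le6\theta j$.
\end{enumerate}
Case (i) holds for $j=0$. For the inductive step, let $q\ge2$. In case (i), let $Y$ consist of the one vertex. In case (ii), let $Y$ consist of $q\beta$ of those vertices that are $q$-accurate; they exist by Lemma~\ref{lem:accurate}. In both cases, $z_q\le6\theta j+3\theta$ on $Y$.

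If all of $Y$ is kept, the same case holds for $j+1$ and $q/2$. Otherwise, exactly $2q\beta$ vertices are kept, and all of them have $z_q\le6\theta j+3\theta$. At least $q\beta$ of them are $q$-accurate and so have $z\le6\theta(j+1)$. This is case (ii) for $j+1$ and $q/2$.

After $\log_2q_{\max}$ iterations, either case provides a vertex to return.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We implement $\Search(U)$ as follows. If some $x\in U$ has $d^*(x)\le\theta$, return it; then $z(x)\le\theta$. Otherwise, split $U$ into
\[
U_1=\{x\in U:\ d^*(x)\le\delta\}\qquad\text{and}\qquad U_2=U\setminus U_1.
\]
Run $\Narrow(U_1)$ with the first matrix and $\Narrow(U_2)$ with the second. Return a vertex found by either call, or $\bot$ if neither finds one. By Claim~\ref{clm:narrow}, the procedure is valid. Every returned vertex has $z(x)=\Ot(\theta)$.

The set $C$ is not crowded when $\Search$ is called. Hence $|U_1|<p(\delta+1)=O(p^{24})$, and $|U_2|\le4\sqrt{mp}=4p^{27}$. The first call takes $\Ot(p^{24}\cdot p^{18}/p^7+D)=\Ot(D)$ time, and the second takes $\Ot(p^{27}\cdot p^{18}/p^{10}+D)=\Ot(D)$ time. There are $O(m)$ calls to $\Search$ by Claim~\ref{clm:counts}, and the data structure costs $\Ot(mD)$. This proves the lemma, and with it Theorem~\ref{thm:det}.
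\end{proof}

\end{document}
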